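\documentclass[11pt]{article}
\usepackage{fullpage}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\F}{\mathbb{F}}
\newcommand{\eps}{\varepsilon}
\newcommand{\vc}{\mathbf{c}}
\newcommand{\vf}{\mathbf{f}}
\newcommand{\vm}{\mathbf{m}}
\newcommand{\vx}{\mathbf{x}}
\newcommand{\vy}{\mathbf{y}}
\newcommand{\vz}{\mathbf{z}}
\newcommand{\zero}{\mathbf{0}}
\newcommand{\one}{\mathbf{1}}

\title{Unshardable Codes in Closed Form}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A code is \emph{$(\ell,s)$-unshardable} if each message symbol can be read off from $\ell$
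codeword symbols, while any erasure pattern that loses one message symbol loses at least $s$ of
them. Amireddy, Dodis, Goyal, Mook, Sudan and Wichs proposed this notion. For every rate $R<1$,
they constructed explicit $(O_R(1/\eps),(1-\eps)k)$-unshardable codes of dimension $k$ over
fields of size $2^{O_R(1/\eps)}$. Their encoder comes from a search for an invertible change of
basis, which rests on Hall's theorem and an induction on determinants.

We give a simpler proof of their theorem, in which the encoder is a formula. We place two
copies of a binary code side by side and mix the two halves of the message by a Lai--Massey
round, which is its own inverse whatever the round function. The matching, the determinants and
the inversion of the basis change all disappear. With more copies, the same argument gives
field size $O_R(\eps^{-2})$ at locality $O_R(\eps^{-3})$.
\end{abstract}

\section{Introduction}\label{sec:intro}

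Can many records be stored so that each is cheap to retrieve, yet none can be censored without
destroying almost all of the others? Amireddy, Dodis, Goyal, Mook, Sudan and Wichs~\cite{ADGMSW}
recently turned this into a question about codes and answered it positively. The purpose of this
note is to give a simpler proof of their main theorem.

For a code $G:\F_q^k\to\F_q^n$, a set of positions $T\subseteq[n]$ \emph{determines} the index
$i\in[k]$ if $G(\vm)|_T=G(\vm')|_T$ always forces $m_i=m'_i$. One should think of $T$ as the
positions that survive the censor's erasures.

\begin{definition}[Unshardable codes~\cite{ADGMSW}]\label{def:unshardable}
A code $G:\F_q^k\to\F_q^n$ is \emph{$(\ell,s)$-unshardable} when both conditions below hold.
\begin{enumerate}
  \item Locality $\ell$: each index in $[k]$ is determined by some set of at most $\ell$
  positions.
  \item Unshardability $s$: for each $T\subseteq[n]$, the number of indices that $T$ does not
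  determine is either $0$ or at least $s$.
\end{enumerate}
\end{definition}

\paragraph{The Known Construction.}
To our knowledge, the only previous proof of the main theorem is the original one
\cite[Section~4]{ADGMSW}. It starts from the generating matrix $A$ of a good binary code. A
square matrix $B$ is formed from sparse combinations of the columns of $A$, with an expander
selecting the columns and an extension field supplying the coefficients. The final code is
$B^{-1}A$.

\paragraph{The Challenge of Invertibility.}
Nothing in this recipe makes $B$ invertible, and arranging it takes several further steps. Hall's
theorem provides a matching in the expander \cite[Lemma~2.16]{ADGMSW}. The matching is computed
and aligned with the systematic positions of $A$, and two field elements are reserved for its
edges \cite[proof of Lemma~4.3]{ADGMSW}. These edges are then labeled one at a time so that every
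leading principal minor of $B$ is nonzero \cite[Claim~4.6]{ADGMSW}. Finally, $B$ is inverted.

\subsection{Our Results}

We show that all of these steps can be skipped. Let $P$ be a matrix of sparse combinations as
above, with the same fixed coefficients in every column and with no regard for its rank. Then the
generating matrix
\begin{equation}\label{eq:matrix}
  G=\begin{bmatrix} A+PA & PA\\ PA & A+PA\end{bmatrix}
\end{equation}
proves the main theorem of~\cite{ADGMSW} in full.

\begin{theorem}[{Explicit unshardable codes, \cite[Theorem~1.3]{ADGMSW}}]\label{thm:main}
Fix $R<1$ and $\eps>0$. Over some field of size $q\le 2^{O_R(1/\eps)}$, there is an explicit
infinite family of $(O_R(1/\eps),(1-\eps)k)$-unshardable linear codes $G:\F_q^k\to\F_q^n$ with
$k/n\ge R$.
\end{theorem}

The proof quotes two standard results, both of which the original proof also quotes: explicit
good binary codes and explicit Ramanujan graphs. It uses no lemma of~\cite{ADGMSW}. The price of
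the formula is a factor of two in the locality, which the $O_R(\cdot)$ absorbs, and a factor of
two in the relative distance, which the theorem does not mention.

The construction extends to local decoding under errors (Theorem~\ref{thm:errors}). It also
gives a trade-off that does not appear in~\cite{ADGMSW}, with field size polynomial rather than
exponential in $1/\eps$.

\begin{theorem}[Small fields]\label{thm:small}
Fix $R<1$ and $0<\eps<1$. Over some field of size $q=O_R(\eps^{-2})$, there is an explicit
infinite family of $(O_R(\eps^{-3}),(1-\eps)k)$-unshardable linear codes $G:\F_q^k\to\F_q^n$ with
$k/n\ge R$.
\end{theorem}

\subsection{Technical Overview}

The proof combines three ideas.

\begin{itemize}
  \item \textbf{Idea 1: A binary witness.} A message whose encoding vanishes on $T$ witnesses
  that $T$ determines no index in its support. If $A$ is binary, every harmful erasure pattern
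  hides a codeword $\vz A$ with $\vz$ nonzero and \emph{binary}. An expander gathers the bits of
  $\vz A$ into short tuples that are almost all nonzero, and reading each tuple as one element
  of an extension field gives a vector $\vz P$ of almost full weight. This idea is taken
  from~\cite{ADGMSW}. The gathering step is the distance amplification of Alon, Bruck, Naor, Naor
  and Roth~\cite{ABNNR}.

  \item \textbf{Idea 2: Invertibility for free.} We cannot simply declare $\vz P$ to be the
  message, since $P$ may be singular. Instead we store a pair $(\vx A,\vy A)$ and declare the
  message to be
  \[
    \big(\vx+(\vx+\vy)P,\ \ \vy+(\vx+\vy)P\big).
  \]
  In characteristic two this map preserves $\vx+\vy$, so it is its own inverse for every $P$.
  The device is due to Lai and Massey~\cite{LM}, who used it to build a block cipher (see
  also~\cite{Vau}).

  \item \textbf{Idea 3: The witness lives in one copy.} At first the map above seems useless,
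  because it fixes every pair $(\vx,\vx)$, however sparse. But the stored code is a direct sum.
  Any harmful erasure pattern harms one of the two copies, so the witness can always be taken
  from a pair $(\vz,\zero)$ or $(\zero,\vz)$. For such a pair, the heavy vector $\vz P$ appears
  in \emph{both} halves of the message.
\end{itemize}

Our contribution is the observation that Ideas 2 and 3 together remove the invertibility problem.

\paragraph{Organization.}
Section~\ref{sec:prelims} states the two quoted results, and Section~\ref{sec:main} proves
Theorem~\ref{thm:main}. The remaining sections are not needed for that proof:
Section~\ref{sec:errors} treats errors and Section~\ref{sec:small} proves
Theorem~\ref{thm:small}.

\section{Preliminaries}\label{sec:prelims}

We may assume throughout that $R,\eps\in(0,1)$. We identify a linear code with its generating
matrix $A\in\F^{h\times N}$, which has rank $h$ and encodes the row vector $\vz$ as $\vz A$. Its
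\emph{rate} is $h/N$. It has \emph{relative distance} at least $\delta$ if $\vz A$ has at least
$\delta N$ nonzero entries whenever $\vz\ne\zero$. It is \emph{systematic} if $(\vz A)_i=z_i$ for
all $i\in[h]$. Row operations and a permutation of the columns make any code systematic without
changing its rate or distance. We write $A_T$ for the submatrix on the columns in $T$. A family
of codes is \emph{explicit} if its generating matrices can be computed in deterministic
polynomial time.

\begin{fact}[Good binary codes~\cite{Jus}]\label{fact:codes}
For every $R<1$ there are $\delta=\delta(R)>0$ and an explicit infinite family of binary linear
codes of rate at least $R$ and relative distance at least $\delta$.
\end{fact}

\begin{fact}[Bipartite Ramanujan graphs~\cite{MSS,Coh}]\label{fact:graphs}
Fix $d\ge3$. For every $N$, one can construct in deterministic time polynomial in $N$ a
$d$-regular bipartite multigraph, with both sides indexed by $[N]$, whose biadjacency matrix $M$
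satisfies $\|M\vf\|_2\le2\sqrt{d-1}\,\|\vf\|_2$ for all $\vf\in\mathbb{R}^N$ with entries summing
to zero.
\end{fact}

Here the rows of $M$ are indexed by the left vertices. We use the graph only through the
following standard consequence.

\begin{lemma}\label{lem:hit}
In this graph, if $S$ is a set of $\mu N>0$ right vertices, then at most $4N/(\mu d)$ left
vertices have no neighbor in $S$.
\end{lemma}

\begin{proof}
The entries of $\vf=\one_S-\mu\one$ sum to zero, and $\|\vf\|_2^2\le\mu N$. If $i$ has no
neighbor in $S$, then $(M\vf)_i=-\mu d$. So the number $b$ of such $i$ satisfies
$b\mu^2d^2\le\|M\vf\|_2^2\le4d\mu N$.
\end{proof}

\section{Explicit Unshardable Codes}\label{sec:main}

We prove that any binary code of good distance can be made unshardable at no loss in rate.

\begin{theorem}[A generic transformation]\label{thm:generic}
Let $A\in\F_2^{h\times N}$ be a code of rate at least $R$ and relative distance at least
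$\delta>0$. Put
\[
  d=\lceil 4/(R\delta\eps)\rceil,\qquad q=2^{d+1},\qquad k=2h,\qquad n=2N.
\]
Then there is a $(2d+1,(1-\eps)k)$-unshardable linear code $G:\F_q^k\to\F_q^n$. For fixed $d$, it
can be computed from $A$ in deterministic polynomial time.
\end{theorem}

The main theorem follows at once.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Apply Theorem~\ref{thm:generic} to the codes of Fact~\ref{fact:codes}. Then $k/n=h/N\ge R$, and
$d=O_R(1/\eps)$ because $\delta$ depends only on $R$.
\end{proof}

We now give the transformation.

\begin{proof}[Proof of Theorem~\ref{thm:generic}]
Make $A$ systematic. Fix $\theta\in\F_q$ with $\F_q=\F_2(\theta)$, so that
$1,\theta,\dots,\theta^d$ is a basis of $\F_q$ over $\F_2$. Let
$\Gamma(i,1),\dots,\Gamma(i,d)\in[N]$ list, with multiplicity, the neighbors of the left vertex
$i$ in the graph of Fact~\ref{fact:graphs}. Define a matrix $P\in\F_q^{h\times h}$ and a linear
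map $\Phi$ on $\F_q^k=\F_q^h\times\F_q^h$ by
\begin{align}
  (\vz P)_i&=\sum_{j=1}^d\theta^j\,(\vz A)_{\Gamma(i,j)}
     \qquad(\vz\in\F_q^h,\ i\in[h]),\label{eq:P}\\
  \Phi(\vx,\vy)&=\big(\vx+(\vx+\vy)P,\ \ \vy+(\vx+\vy)P\big).\label{eq:Phi}
\end{align}
In characteristic two, $\Phi$ preserves the sum of the two halves. A second application therefore
adds the same vector again, so $\Phi\circ\Phi$ is the identity. Our code is
\[
  G(\vm)=(\vx A,\ \vy A),\qquad\text{where }(\vx,\vy)=\Phi(\vm),
  \text{ or equivalently }\vm=\Phi(\vx,\vy).
\]
It is linear and injective, and its generating matrix~\eqref{eq:matrix} is computable in
polynomial time.

\medskip\noindent\textbf{Locality.}
For $i\in[h]$, the equation $\vm=\Phi(\vx,\vy)$ and the fact that $A$ is systematic give
\[
  m_i=(\vx A)_i+\sum_{j=1}^d\theta^j\big((\vx A)_{\Gamma(i,j)}+(\vy A)_{\Gamma(i,j)}\big).
\]
This involves at most $2d+1$ symbols of $G(\vm)$. Exchanging $\vx$ and $\vy$ gives $m_{h+i}$.

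\medskip\noindent\textbf{Unshardability.}
Let $T\subseteq[n]$ consist of the positions $T_1\subseteq[N]$ in the first half and
$T_2\subseteq[N]$ in the second. If $A_{T_1}$ and $A_{T_2}$ both have rank $h$ over $\F_2$, they
have right inverses over $\F_2\subseteq\F_q$. These recover $\vx$ and $\vy$ from $G(\vm)|_T$, so
$T$ determines every index.

Otherwise, by the symmetry between the halves, we may assume that $\vz A_{T_1}=\zero$ for some
nonzero $\vz\in\F_2^h$. The message
\[
  \vm^*=\Phi(\vz,\zero)=(\vz+\vz P,\ \vz P)
\]
is encoded as $(\vz A,\zero)$, which agrees with $G(\zero)$ on $T$. So $T$ determines no index at
which $\vm^*$ is nonzero, and it remains to count these indices.

The binary word $\vz A$ has at least $\delta N$ ones. By Lemma~\ref{lem:hit}, all but
$4N/(\delta d)\le\eps RN\le\eps h$ of the indices $i\in[h]$ have $(\vz A)_{\Gamma(i,j)}=1$ for
some $j$. For each such $i$, the element $(\vz P)_i$ is a nonempty sum of distinct powers from
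$\theta,\dots,\theta^d$, so it lies outside $\F_2$. Since $z_i\in\F_2$, both $z_i+(\vz P)_i$ and
$(\vz P)_i$ are nonzero. Hence $\vm^*$ has at least $2(1-\eps)h=(1-\eps)k$ nonzero entries.
\end{proof}

\begin{remark}[Encoding time]
The vector $\vx+\vy$ is the sum of the two halves of $\vm$. From it we compute $(\vx+\vy)A$, then
$\vx$ by \eqref{eq:P} and \eqref{eq:Phi}, then $\vx A$, and finally $\vy A$ by one addition. So
encoding costs two multiplications by $A$ and $O(dn)$ further field operations. For fixed $d$, it
takes linear time whenever the systematic encoder of $A$ does.
\end{remark}

\begin{remark}[A good code and an expander are unavoidable]
Any proof of Theorem~\ref{thm:main} yields both objects. Let $G$ be a linear
$(\ell,s)$-unshardable code, and let $D_i$ be a set of at most $\ell$ positions that determines
$i$. If erasing a set $S$ loses some index, then $S$ meets at least $s$ of the sets $D_i$.
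This applies to every $S$ with $|S|>n-k$, so the graph joining $i$ to $D_i$ has the kind of
hitting property given by Lemma~\ref{lem:hit}, with left degree at most $\ell$. It also applies
to the support of every nonzero codeword. For $\eta>0$, at most $\eta k$ positions lie in more
than $\ell/\eta$ of the sets $D_i$. The codewords vanishing on those positions therefore form a
code of dimension at least $(1-\eta)k$ and distance at least $\eta s/\ell$.
\end{remark}

\section{Local Decodability Under Errors}\label{sec:errors}

A code is \emph{$(\rho,\ell)$-locally decodable} if a randomized algorithm can recover any
requested message symbol with probability at least $3/4$, using $\ell$ queries to a word that
differs from the codeword in at most a $\rho$ fraction of the positions. Following
\cite[Section~5.2]{ADGMSW}, we obtain this property by encoding once more with a binary code that
has it.

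\begin{theorem}\label{thm:errors}
Keep the notation of Theorem~\ref{thm:generic} and its proof, and let $L\in\F_2^{N\times N'}$ be
a $(\rho,\ell_0)$-locally decodable code. Then the code $G'(\vm)=(\vx AL,\ \vy AL)$, where
$(\vx,\vy)=\Phi(\vm)$, has unshardability $(1-\eps)k$ and is
$(\rho/2,\,O(\ell_0d^2\log d))$-locally decodable.
\end{theorem}

\begin{proof}
For unshardability, repeat the argument above with the binary matrices $(AL)_{T_1}$ and
$(AL)_{T_2}$ in place of $A_{T_1}$ and $A_{T_2}$. The count of the nonzero entries of $\vm^*$
used only that $\vz$ is nonzero and binary, so it is unchanged.

For decoding, note that each half of the received word has at most $\rho N'$ errors. Write
$\vx A=\sum_{r=0}^d\theta^r\vc_r$ with $\vc_r\in\F_2^N$. Since $L$ is binary, the coefficients of
$\theta^r$ in the first half of the received word form a binary word within distance $\rho N'$ of
$\vc_rL$. So the decoder of $L$ can recover any bit of any $\vc_r$, and likewise for $\vy A$. A
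message symbol is a function of at most $2d+1$ symbols of $(\vx A,\vy A)$, and hence of at most
$t=(2d+1)(d+1)$ such bits. A majority over $O(\log d)$ runs recovers each bit with failure
probability at most $1/(4t)$, and a union bound completes the proof.
\end{proof}

In particular, $L$ may be either of the codes used for this purpose in~\cite{ADGMSW}: the
high-rate codes of Kopparty, Meir, Ron-Zewi and Saraf~\cite{KMRS}, or the constant-query codes of
Efremenko~\cite{Efr}.

\section{Small Fields}\label{sec:small}

The field in Section~\ref{sec:main} is large because $\theta$ must not be a root of any nonzero
binary polynomial of degree at most $d$. With one copy of $A$ for each field element, we can
evaluate that polynomial everywhere and tolerate its few roots. Adding the sum of all blocks to
each block is a known way to build all-or-nothing transforms (see, e.g.,~\cite{KSLC}). Here each
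block receives a different function of the sum.

\begin{proof}[Proof of Theorem~\ref{thm:small}]
Take a systematic code $A$ from Fact~\ref{fact:codes}, and let $d$ and $\Gamma$ be as in
Section~\ref{sec:main}. Now let $q$ be the least power of two with $q\ge(d+1)/\eps$, so that
$d\le q-2$. For $\alpha\in\F_q$, define $P_\alpha$ by \eqref{eq:P} with $\alpha$ in place of
$\theta$. Since $\sum_{\alpha\in\F_q}\alpha^j=0$ for $1\le j\le q-2$, we have
$\sum_\alpha P_\alpha=0$. Put $k=qh$, and for $\vx=(\vx_\alpha)_{\alpha\in\F_q}$ with
$\vx_\alpha\in\F_q^h$ define
\[
  \Phi(\vx)_\alpha=\vx_\alpha+\Big(\sum_{\beta\in\F_q}\vx_\beta\Big)P_\alpha .
\]
This map preserves the sum of the blocks, so it is again its own inverse. Let
$G(\vm)=(\vx_\alpha A)_{\alpha\in\F_q}$, where $\vx=\Phi(\vm)$. This code is explicit and has
rate $h/N\ge R$. The equation $\vm=\Phi(\vx)$ shows that it has locality $qd+1$.

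Suppose that $T$ fails to determine some index. As before, in some block $\beta$ there is a
nonzero $\vz\in\F_2^h$ such that $\vz A$ vanishes on the surviving positions of that block. Let
$\vx$ have $\vz$ in block $\beta$ and zeros elsewhere, and put $\vm^*=\Phi(\vx)$. Then $G(\vm^*)$
vanishes on $T$, and $\vm^*_\alpha=\vz P_\alpha$ for every $\alpha\ne\beta$. By
Lemma~\ref{lem:hit}, for at least $(1-\eps)h$ indices $i\in[h]$ the entry $(\vz P_\alpha)_i$ is a
nonzero polynomial in $\alpha$ of degree at most $d$. It is then nonzero for at least
$q-d-1\ge(1-\eps)q$ values $\alpha\ne\beta$. So at least $(1-\eps)^2k\ge(1-2\eps)k$ indices are
undetermined. Since $q=O_R(\eps^{-2})$ and $qd+1=O_R(\eps^{-3})$, replacing $\eps$ by $\eps/2$
proves the theorem.
\end{proof}

\paragraph{AI Disclosure.} This note, including its proofs, was written by an AI system.

\begin{thebibliography}{ADGMSW26}

\bibitem[ABNNR92]{ABNNR}
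N.~Alon, J.~Bruck, J.~Naor, M.~Naor, and R.~M. Roth.
Construction of asymptotically good low-rate error-correcting codes through pseudo-random graphs.
\emph{IEEE Transactions on Information Theory}, 38(2):509--516, 1992.

\bibitem[ADGMSW26]{ADGMSW}
P.~Amireddy, Y.~Dodis, R.~Goyal, E.~Mook, M.~Sudan, and D.~Wichs.
Unshardable codes. arXiv:2611.29925, 2026. To appear in ITCS 2027.

\bibitem[Coh16]{Coh}
M.~B. Cohen.
Ramanujan graphs in polynomial time.
In \emph{FOCS}, pages 276--281, 2016. arXiv:1604.03544.

\bibitem[Efr09]{Efr}
K.~Efremenko.
3-query locally decodable codes of subexponential length.
In \emph{STOC}, pages 39--44, 2009.

\bibitem[Jus72]{Jus}
J.~Justesen.
A class of constructive asymptotically good algebraic codes.
\emph{IEEE Transactions on Information Theory}, 18(5):652--656, 1972.

\bibitem[KSLC19]{KSLC}
G.~O. Karame, C.~Soriente, K.~Lichota, and S.~Capkun.
Securing cloud data under key exposure.
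\emph{IEEE Transactions on Cloud Computing}, 7(3), 2019.

\bibitem[KMRS17]{KMRS}
S.~Kopparty, O.~Meir, N.~Ron-Zewi, and S.~Saraf.
High-rate locally correctable and locally testable codes with sub-polynomial query complexity.
\emph{Journal of the ACM}, 64(2), 2017.

\bibitem[LM90]{LM}
X.~Lai and J.~L. Massey.
A proposal for a new block encryption standard.
In \emph{EUROCRYPT 1990}, LNCS 473, pages 389--404.

\bibitem[MSS18]{MSS}
A.~W. Marcus, D.~A. Spielman, and N.~Srivastava.
Interlacing families IV: Bipartite Ramanujan graphs of all sizes.
\emph{SIAM Journal on Computing}, 47(6):2488--2509, 2018.

\bibitem[Vau99]{Vau}
S.~Vaudenay.
On the Lai--Massey scheme.
In \emph{ASIACRYPT 1999}, LNCS 1716, pages 8--19.

\end{thebibliography}

\end{document}
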